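\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ip}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Combined NLS above the threshold]{Radial dynamics above the energy threshold for the 3D NLS with the combined terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

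\begin{abstract}
Radial $H^1(\R^3)$ solutions of
\[
iu_t+\Delta u=-|u|^4u+|u|^2u
\]
scatter or blow up in finite time if their energy is at most the energy $m$ of the ground state $W$ of the quintic equation. We extend the classification to all energies below $m+\eps_0$, where $\eps_0>0$ does not depend on the mass. The only new behavior is resolution into one concentrating copy of $W$ and a free wave. The same resolution holds for bounded non-scattering solutions of any energy, provided the energy which is not radiated is below $m+\eps_0$. For every mass and every energy above $m$ we construct a forward global solution of this type; it concentrates at the rate $t^{-3}$, with an explicit constant. Hence the dichotomy between scattering and finite time blow-up holds exactly for $E\le m$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of
\begin{equation}\label{NLS}
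iu_t+\Delta u=-|u|^4u+|u|^2u,\qquad u(0)=u_0\in H^1(\R^3).
\end{equation}
We write $[0,T)$ for the maximal forward interval of existence; negative times follow by time reversal. The flow conserves $M(u)=\frac12\int|u|^2$ and
\[
E(u)=E^c(u)+\frac14\int|u|^4\,dx,\qquad\text{where}\quad E^c(u)=\int\Big(\frac12|\nabla u|^2-\frac16|u|^6\Big)dx .
\]
Here $E^c$ is the energy of the focusing energy-critical equation
\begin{equation}\label{crit}
iu_t+\Delta u=-|u|^4u,
\end{equation}
whose ground state is $W=(1+|x|^2/3)^{-1/2}$. We put $m=E^c(W)$, $v_\lambda=\lambda^{-1/2}v(\cdot/\lambda)$ and
\[
K(u)=\int\Big(|\nabla u|^2-|u|^6+\frac34|u|^4\Big)dx,
\]
which is half of the functional called $K$ in \cite{MXZ}.

Answering a question of Tao, Visan and Zhang \cite{TVZ}, Miao, Xu and Zhao \cite{MXZ} proved that a radial solution with $E(u_0)<m$ scatters if $K(u_0)\ge0$ and blows up in finite time if $K(u_0)<0$; see also \cite{XZ}. Ardila, Murphy and Zheng \cite{AMZ} showed that scattering and finite time blow-up remain the only possibilities when $E(u_0)=m$. Equation \eqref{NLS} has no standing waves, so no special solution indicates that this dichotomy should stop at $m$, or at any other energy.

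For \eqref{crit}, the radial dynamics below and at the threshold were determined by Kenig and Merle \cite{KM} and by Duyckaerts and Merle \cite{DM}; see \cite{CH,MMYZZ,SZ} for recent extensions. Slightly above the threshold, Nakanishi and Roy \cite{NR} classified the radial solutions which leave a neighborhood of the ground states. Concentrating solutions inside that neighborhood were constructed by Ortoleva and Perelman \cite{OP}, Schmid \cite{Sch} and Kim \cite{Kim2}. For the energy-critical wave equation, Duyckaerts, Kenig and Merle \cite{DKM} proved that small radial type II blow-up always consists of a single bubble.

Our main result classifies the radial solutions of \eqref{NLS} up to an energy strictly above $m$, including those which stay near the ground states.

\begin{theorem}\label{T1}
There is an absolute constant $\eps_0>0$ with the following property. If $u_0\in H^1(\R^3)$ is radial and $E(u_0)<m+\eps_0$, then exactly one of the following holds.
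\begin{enumerate}
\item[\rm(a)] $T=\infty$ and $u$ scatters in $H^1$.
\item[\rm(b)] $T<\infty$ and $\limsup_{t\to T}K(u(t))<0$.
\item[\rm(c)] $\liminf_{t\to T}K(u(t))\ge0$, and there are $u_+\in H^1$ and continuous functions $\theta(t)$, $\lambda(t)$ such that, as $t\to T$,
\begin{equation}\label{res}
\begin{gathered}
\big\|u(t)-e^{i\theta(t)}W_{\lambda(t)}-e^{it\Delta}u_+\big\|_{\dot H^1}\to0,\\
\lambda(t)\to0\ \text{ if }T=\infty,\qquad \lambda(t)=o(\sqrt{T-t})\ \text{ if }T<\infty .
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

If $E(u_0)<m$, then (c) is impossible and the sign of $K$ is preserved by the flow, so we recover the theorem of \cite{MXZ}. The main step has no restriction on the total energy.

\begin{theorem}\label{T2}
Let $u$ be a radial solution which is bounded in $H^1$ on $[0,T)$. Then $e^{-it\Delta}u(t)$ has a weak limit $u_+\in H^1$ as $t\to T$, and $E_*=\lim_{t\to T}E(u(t)-e^{it\Delta}u_+)$ exists. If $E_*<m+\eps_0$, then either $E_*=0$, $T=\infty$ and $u$ scatters, or $E_*=m$ and \eqref{res} holds.
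\end{theorem}

The last alternative does occur for global solutions.

\begin{theorem}\label{T3}
Let $u_+$ be a radial Schwartz function with $\int u_+\ne0$, and put
\[
\lambda_0(t)=\frac{|\int u_+\,dx|^2}{9\pi^5\,t^3},\qquad \theta_0=\arg\int u_+\,dx-\frac{3\pi}4 .
\]
There is a radial $H^1$ solution on an interval $[t_0,\infty)$ such that, as $t\to\infty$,
\[
\big\|u(t)-e^{i\theta_0}W_{\lambda_0(t)}-e^{it\Delta}u_+\big\|_{\dot H^1}+\big\|u(t)-e^{it\Delta}u_+\big\|_{L^2}\to0 .
\]
It satisfies $M(u)=M(u_+)$ and $E(u)=m+\frac12\|\nabla u_+\|_{L^2}^2$.
\end{theorem}

Taking Gaussians for $u_+$, and using \cite{AMZ,MXZ} for $E\le m$, we obtain the exact range of the dichotomy.

\begin{corollary}
Let $M_0>0$ and $E_0\in\R$. Every radial solution with mass $M_0$ and energy $E_0$ scatters or blows up in finite time if and only if $E_0\le m$.
\end{corollary}

\begin{remark}
The cubic term is not negligible here, although $\lambda\to0$. It gives the bubble the extra energy $3m\lambda$, which is of the same order as the other leading terms in Sections \ref{S6} and \ref{S7}. The balance between this energy and the interaction with the radiation selects the rate $t^{-3}$.
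\end{remark}

\begin{remark}
The constant $\eps_0$ comes from compactness arguments and is not explicit. We do not treat $E_*\ge m+\eps_0$ or nonradial data, and in \eqref{res} we claim convergence only in $\dot H^1$.
\end{remark}

\begin{remark}
The localized virial argument of Section \ref{S3} follows the ideas of \cite{OT,NR}, uses Banica's inequality \cite{Ban}, and controls an exterior Hardy norm as in \cite{MMYZZ}. The incoming/outgoing decomposition in Section \ref{S5} is modeled on Tao \cite{Tao}. The absence of embedded eigenvalues for the linearization at $W$ is due to Kim \cite{Kim1}; we include a short proof of the radial case. The backward construction follows a known scheme, see \cite{CMM,Jen}. The main new ingredients are the averaging estimates of Proposition \ref{avg}, the lower bound \eqref{key} and Lemma \ref{force}.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
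All functions on $\R^3$ are radial, and $r=|x|$. We write
\[
\|v\|=\|\nabla v\|_{L^2},\quad \|v\|_p=\|v\|_{L^p},\quad \ip{v,w}=\Re\int v\bar w,\quad v^\lambda=v_{1/\lambda},\quad \Lambda=\tfrac12+r\partial_r .
\]
Let $f_1(u)=|u|^4u$ and $f(u)=f_1(u)-|u|^2u$. We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\chi_R=\chi(\cdot/R)$. Direct computation gives
\[
\sigma:=\|W\|^2=\|W\|_6^6=3m=\tfrac{3\sqrt3}4\pi^2,\quad \|W\|_4^4=4\sigma,\quad \int W^5=4\sqrt3\pi,\quad \Lambda W=W^3-\tfrac12W .
\]
We use Hardy's inequality, the sharp Sobolev inequality $\sigma^{2/3}\|v\|_6^2\le\|v\|^2$, and the radial bounds
\begin{equation}\label{rad}
r|v|^2\lesssim\big\||x|^{-1}v\big\|_{L^2(|x|>r)}\|v\|,\qquad r^2|v|^2\lesssim\|v\|_2\|v\|,\qquad r^2|v|^3\lesssim\|v\|_4^2\|v\| .
\end{equation}

\subsection{Local wellposedness and Virial identity}
Problem \eqref{NLS} is locally wellposed in $H^1$ \cite{TVZ}. We use the following standard consequence of the Strichartz estimates.

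\begin{lemma}\label{lwp}
For each $A$ there is $\eta(A)>0$ such that, if $t_0\in I$, $\|u(t_0)\|_{H^1}\le A$ and $\|e^{i(t-t_0)\Delta}u(t_0)\|_{L^{10}(I\times\R^3)}\le\eta(A)$, then $u$ exists on $I$ and its $H^1$ Strichartz norms there are $O(A)$. If $I=[t_0,\infty)$, then $u$ scatters.
\end{lemma}

We also need the following result on \eqref{crit}.

\begin{theorem}[\cite{KM}; {\cite[Theorems 1 and 2]{DM}}]\label{KMDM}
A solution of \eqref{crit} with radial data $v\in\dot H^1$ such that $E^c(v)\le m$ and $\|v\|^2<\sigma$ is global, and scatters in $\dot H^1$ in at least one time direction.
\end{theorem}

Let $\phi$ be a smooth radial weight which is bounded together with its derivatives. Solutions of \eqref{NLS} satisfy $\partial_t\int\phi|u|^2=V_\phi(u)$ and $\partial_tV_\phi(u)=K_\phi(u)$, where
\[
V_\phi(u)=2\Im\int\phi'\bar uu_r,\qquad K_\phi(u)=\int\Big(4\phi''|u_r|^2-\Delta^2\phi\,|u|^2-\tfrac43\Delta\phi\,|u|^6+\Delta\phi\,|u|^4\Big).
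\]

\subsection{Variational estimates}
For $g=g_1+ig_2$ with $g_1,g_2$ real, put
\begin{gather*}
L_+=-\Delta-5W^4,\qquad L_-=-\Delta-W^4,\qquad \LL g=L_-g_2-iL_+g_1,\\
B(g,h)=\ip{L_+g_1,h_1}+\ip{L_-g_2,h_2}.
\end{gather*}
The operator $\LL$ is antisymmetric for $B$ and vanishes on $\NN=\operatorname{span}_\R\{\Lambda W,iW\}$. The symbol $\perp$ refers to the real inner product of $\dot H^1$.

\begin{lemma}[{\cite[Claim 3.5 and Section 5]{DM}}]\label{coer}
We have $B(g,g)\gtrsim\|g\|^2$ if $g\perp\NN$ and $g\perp W$. There are $\nu>0$ and Schwartz functions $\YY_\pm$ with $\LL\YY_\pm=\pm\nu\YY_\pm$ and $B(\YY_+,\YY_-)\ne0$. With $\alpha_\pm(g)=B(g,\YY_\mp)$, we also have $B(g,g)\gtrsim\|g\|^2$ on
\[
\HH=\{g\in\dot H^1:\ g\perp\NN,\ \alpha_+(g)=\alpha_-(g)=0\}.
\]
\end{lemma}

Note that $\alpha_\pm(\LL g)=\pm\nu\alpha_\pm(g)$ and that $\alpha_\pm$ vanish on $\NN$. We write $|\alpha|=|\alpha_+|+|\alpha_-|$. Define
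\[
D(v)=\|v\|^2-\sigma,\qquad d(v)=\inf_{\theta,\lambda}\|v-e^{i\theta}W_\lambda\| .
\]
If $v\in H^1$ and $d(v)$ is small, the implicit function theorem gives a locally unique decomposition, with parameters depending smoothly on $v$,
\begin{equation}\label{dec}
v=e^{i\theta}(W+g)_\lambda,\qquad g\perp\NN,\qquad\|g\|\sim d(v).
\end{equation}
Taylor's formula and the convexity of $|\cdot|^4$ give
\begin{equation}\label{exp}
E(v)-m=\tfrac12B(g,g)+\tfrac14\|v\|_4^4+O(\|g\|^3),\qquad\|v\|_4^4\ge(4\sigma-C\|g\|)\lambda .
\end{equation}
Hence, by Lemma \ref{coer},
\begin{equation}\label{co}
c\,(\|g\|^2+\lambda)\le E(v)-m+C|\alpha|^2 .
\end{equation}

\begin{lemma}\label{var}
Let $v\in H^1$.
\begin{enumerate}
\item[\rm(i)] If $E(v)\le m+\eps$ with $0<\eps\le1$, then $K(v)\le6\eps-2D(v)$ and $d(v)\lesssim|D(v)|+\sqrt\eps$.
\item[\rm(ii)] If $\|v\|^2\le\frac32\sigma$, then $E^c(v)\ge\frac18\|v\|^2$. This holds for all $v\in\dot H^1$.
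\item[\rm(iii)] If $D(v)\le-\delta<0$, then $K(v)\ge\delta E(v)/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (ii) and (iii) follow from the Sobolev inequality. The bound for $K$ in (i) follows from the first of the identities
\begin{equation}\label{Kid}
K=6(E-m)-2D-\tfrac34\|v\|_4^4=2(E-m)+\tfrac14\|v\|_4^4-\tfrac23(\|v\|_6^6-\sigma).
\end{equation}
The bound for $d$ is trivial unless $|D|+\sqrt\eps$ is small. Since
\begin{equation}\label{L6}
\|v\|_6^6\ge\sigma+3D(v)-6\eps,
\end{equation}
$v$ is then almost a Sobolev optimizer, so $d(v)$ is small by concentration compactness (see \cite[Section 3.2]{DM}). In \eqref{dec} we have $2\ip{\nabla g,\nabla W}=D-\|g\|^2$. Thus Lemma \ref{coer} and \eqref{exp} give $\|g\|^2\lesssim\eps+D^2+\|g\|^3$.
\end{proof}

From now on $\eps>0$ is small and $\delta=\eps^{1/4}$.

\section{Part I: Blow up}\label{S3}

Fix a smooth weight $\phi$, positive for $r>0$, such that $\phi=r^2$ for $r\le1$, $\phi=100r^{-2}$ for large $r$, and $\phi''\le2$. It is obtained by rounding the corners of $\min(r^2,4,100r^{-2})$. Then $\Delta\phi\le6$ and $|\phi'|^2\lesssim\phi$. Put
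\[
\phi_R=R^2\phi(\cdot/R),\qquad Y_R(v)=R^{-4}\int\phi_R|v|^2 .
\]
The tail of $\phi$ is chosen so that $Y_R(v)\gtrsim\int_{r>R}r^{-2}|v|^2$.

\begin{lemma}\label{static}
There is $\eta_0>0$ such that, if $\eps$ is small, $E(v)\le m+\eps$, $D(v)\ge\delta$ and $Y_R(v)\le\eta_0$, then
\[
K_{\phi_R}(v)\le-2D(v),\qquad R^{-2}|V_{\phi_R}(v)|\le\tfrac12D(v).
\]
\end{lemma}

\begin{proof}
Write $D=D(v)$ and $Y=Y_R(v)$. Since $\Delta\phi_R\le6$, we have $K_{\phi_R}\le8K+\mathcal E\le-15D+\mathcal E$, where
\[
\mathcal E(v)=\int_{r>R}\Big((4\phi_R''-8)|v_r|^2-\Delta^2\phi_R|v|^2+(8-\tfrac43\Delta\phi_R)|v|^6\Big).
\]
By $\phi''\le2$ and \eqref{rad}, $\mathcal E(v)\le CY+CY^2(\sigma+D)$.

For small $D$ we need a second bound. The functional $\mathcal E$ vanishes at each $e^{i\theta}W_\lambda$, by the virial identity for this static solution of \eqref{crit}. Moreover $|\nabla W|^2+W^6\lesssim r^{-2}W^2$. Expanding around a nearest ground state and using Lemma \ref{var}(i), we get, for $D\le1$,
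\[
|\mathcal E(v)|\lesssim d(v)\big(d(v)+\sqrt Y\big)\lesssim D(D+\sqrt Y).
\]
We use the second bound when $D$ is below a small absolute constant and the first one otherwise. For small $\eta_0$ this gives $\mathcal E\le D$, and the first claim follows.

Next, Cauchy--Schwarz gives $|V_{\phi_R}(v)|^2\lesssim R^4Y\big(\|v\|^2-\|\,|v|\,\|^2\big)$. By the Sobolev inequality and \eqref{L6}, the last factor is at most
\[
\sigma+D-\sigma^{2/3}(\sigma+3D-6\eps)^{1/3}\lesssim D^2+\eps\lesssim D^2 .
\]
This proves the second claim.
\end{proof}

\begin{proposition}\label{up}
Let $\delta_0>0$ be small, let $\eps$ be small in terms of $\delta_0$, and let $E(u)<m+\eps$. Then either $T<\infty$ and $D(u(t))>\delta$ for all $t$ near $T$, or $D(u(t))<\delta_0$ for all $t$ near $T$.
\end{proposition}

\begin{proof}
Write $D(t)=D(u(t))$, $Y(t)=Y_R(u(t))$ and $'=R^2\partial_t$.

{\bf Step 1.} Suppose that $D\ge\delta$ on an interval $J\ni t_0$ and that $Y(t_0)+|Y'(t_0)|\le\eta_0/2$. We claim that
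\begin{equation}\label{ode}
Y''\le-D\le-|Y'|\quad\text{on }J .
\end{equation}
By Lemma \ref{static}, this holds as long as $Y\le\frac34\eta_0$. It implies that $Y$ is concave, $Y+Y'$ is nonincreasing and $Y-Y'$ is nondecreasing. Hence $Y\le Y(t_0)+|Y'(t_0)|$ on both sides of $t_0$, and the claim follows by continuity.

{\bf Step 2.} Suppose that $D>\delta$ on some $[t_0,T)$. Since $u(t_0)\in H^1$, Step 1 applies for large $R$. Then $Y\ge0$ and $Y''\le-\delta$ force $T<\infty$.

{\bf Step 3.} If the proposition fails, there are therefore $t_1<t_0<t_2$ with
\[
D(t_1)=D(t_2)=\delta,\quad D(t_0)=\delta_0,\quad D\ge\delta\text{ on }[t_1,t_2],\quad D\le\delta_0\text{ on }[t_1,t_0].
\]
Let $\WW=e^{i\theta}W_\lambda$ be given by \eqref{dec} for $u(t_0)$. Then $\|u(t_0)-\WW\|\lesssim\delta_0$, and $\lambda\lesssim1$ by \eqref{co}. Take $R=L\lambda$, where $L$ is an absolute constant with $Y_L(W)\le\eta_0/8$. We have $Y(t_0)\le\eta_0/4+C\delta_0^2$ and $|Y'(t_0)|\le\delta_0$. So Step 1 applies and gives
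\[
R^{-2}\int_{t_1}^{t_2}D\,dt\le|Y'(t_1)|+|Y'(t_2)|\le2\delta .
\]
On the other hand, let
\[
\beta(t)=2\ip{u(t)-\WW,f_1(\WW)}=D(t)-\|u(t)-\WW\|^2 .
\]
Then $\beta\le D$, $\beta(t_0)\ge\delta_0/2$ and $\beta(t_1)\le\delta_0/4$. The equation gives $|\partial_t\beta|\lesssim\lambda^{-2}$ on $[t_1,t_0]$. Hence $\int_{t_1}^{t_0}D\,dt\gtrsim\delta_0^2\lambda^2$, a contradiction if $\delta\ll\delta_0^2$.
\end{proof}

\section{Perturbation theory near the ground state}

\subsection{Modulation}
Let $a\in C_tH^1\cap C^1_tH^{-1}$ solve $ia_t+\Delta a+f_1(a)=\PP$, with $d(a(t))$ small. Decompose $a$ as in \eqref{dec}, and set
\begin{gather*}
d\tau=\lambda^{-2}dt,\qquad p=(p_1,p_2)=(\lambda_\tau/\lambda,\ \theta_\tau),\qquad A=W+g,\\
P=e^{-i\theta}\lambda^{5/2}\PP(t,\lambda\,\cdot),\qquad G=\int W^4|g|^2 .
\end{gather*}
Then
\begin{equation}\label{geq}
g_\tau=\LL g+p_1\Lambda A-ip_2A+iN-iP,\qquad|N|\lesssim W^3|g|^2+|g|^5 .
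\end{equation}
The condition $g\perp\NN$ reads $\ip{g,W^4\Lambda W}=\ip{g,iW^5}=0$. Differentiating it, and applying $\alpha_\pm$ to \eqref{geq}, we obtain
\begin{equation}\label{mod}
|p|\lesssim\sqrt G+\|g\|^2+\int|P|W^3,\qquad|\partial_\tau\alpha_\pm\mp\nu\alpha_\pm|\lesssim\|g\|^2+\int|P|W^3 .
\end{equation}

\subsection{The linearized flow}
On $\dot H^1$, the operator $\LL$ is a bounded perturbation of $i\Delta$. The group $e^{\tau\LL}$ preserves $B$, fixes $\NN$, and multiplies $\alpha_\pm$ by $e^{\pm\nu\tau}$. Let $\mathcal U(\tau)$ be $e^{\tau\LL}$ followed by the orthogonal projection onto $\NN^\perp$. It is a strongly continuous orthogonal group on the Hilbert space $(\HH,B)$.

\begin{lemma}\label{rage}
As $S\to\infty$,
\[
\sup_{h\in\HH,\ \|h\|\le1}\ \frac1S\int_0^S\!\!\int W^4|\mathcal U(\tau)h|^2\,dx\,d\tau\to0 .
\]
\end{lemma}

\begin{proof}
The embedding $\dot H^1\subset L^2(W^4dx)$ is compact. By the uniform RAGE theorem \cite[Theorem XI.115]{RS}, it suffices to show that the complexification of $\mathcal U$ has no eigenvector. An eigenvector $h$, viewed as a pair of complex functions, satisfies $\LL h=i\omega h+n$, with $\omega\in\R$ and $n$ in the complexification of $\NN$.

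If $\omega=0$, then $n\in\dot H^1\cap\dot H^{-1}\subset L^2$. Since $W,\Lambda W\notin L^2$, we get $n=0$. Thus $B(h,\bar h)=0$ and $h=0$.

If $\omega\ne0$, then $h+n/(i\omega)$ is an eigenfunction of $\LL$. This gives real $v,w\in\dot H^1$, not both zero, with
\[
L_+v=\omega w,\qquad L_-w=\omega v .
\]
As before $v,w\in L^2$. The functions $r(v\pm w)$ solve $y_\pm''\pm\omega y_\pm=0$ up to a coupling of size $O(r^{-4})$. By Levinson's theorem, $L^2$ solutions decay exponentially, together with their derivatives.

The operator $\Lambda_0=\Lambda+1$ is antisymmetric in $L^2$, and $[L_-,\Lambda_0]=2L_-+4W^3\Lambda W$. With $J=r^2(Ww'-wW')$ we therefore find
\[
0=\ip{L_+v,\Lambda_0w}+\ip{L_-w,\Lambda_0v}=2\omega\|v\|_2^2-4\ip{W^3v,J/r}-4\ip{W^4v,w}.
\]
The equations give $4\ip{W^4v,w}=\omega(\|v\|_2^2-\|w\|_2^2)$ and $J'=-\omega r^2Wv$. Hence
\[
\omega^2\big(\|v\|_2^2+\|w\|_2^2\big)=-16\pi\int_0^\infty\frac{W^2}rJJ'\,dr=8\pi\int_0^\infty\Big(\frac{W^2}r\Big)'J^2\,dr\le0 ,
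\]
a contradiction.
\end{proof}

\subsection{Averaging}
For small $e>0$ put $w_e=W/(1+e^2r^2)$. Then $W^3\le w_e$ and $\|w_e\|_2+\|w_e\|_3\lesssim e^{-1/2}$. We call a $\tau$-interval $I$ a \emph{block} if $e^{-4/5}\le|I|\le2e^{-4/5}$.

\begin{proposition}\label{avg}
Fix $C_0$, and suppose that on a block $I$
\begin{equation}\label{H}
\|g\|^2+|\alpha|^{3/2}+\int|P|w_e\le C_0e .
\end{equation}
Then the following hold as $e\to0$, uniformly for fixed $C_0$ and fixed implicit constants.
\begin{enumerate}
\item[\rm(i)] $\int_IG\,d\tau=o(e|I|)$.
\item[\rm(ii)] The functions $F=\log\lambda$ and $F=\theta$ satisfy
\begin{equation}\label{hol}
|F(\tau)-F(\tau')|\lesssim\sqrt e\,(1+|\tau-\tau'|)^{1/4},\qquad\tau,\tau'\in I .
\end{equation}
In particular, they vary by $O(e^{3/10})$ on $I$.
\item[\rm(iii)] If $F,H\in C^1(I)$ satisfy \eqref{hol}, $|F|\lesssim1$ and $|H_\tau|\lesssim\sqrt G+e$, then $\int_IF\,dH=o(e|I|)$.
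\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $\int_IG\ge2\eta e|I|$ along a sequence $e\to0$, for some $\eta>0$. Fix $S$. After a translation, the mean of $G$ over $[0,S]\subset I$ is at least $\eta e$. By \eqref{geq}, \eqref{mod} and \eqref{H}, a subsequence of $g/\sqrt e$ converges weakly in $\dot H^1$, uniformly on $[0,S]$. The limit satisfies $h(\tau)\in\HH$, $\|h\|^2\le C_0$ and $h_\tau-\LL h\in L^\infty(0,S;\NN)$. By uniqueness for the linear equation, $h=\mathcal U(\tau)h(0)$. By the compact embedding, the mean of $\int W^4|h|^2$ over $[0,S]$ is at least $\eta$. For large $S$ this contradicts Lemma \ref{rage}.

(ii) Let $\tau'<\tau$. Rescaling and rotating $a$ does not change $g$ or $P$, so we may assume $\lambda(\tau')=1$ and $\theta(\tau')=0$. Let $L=L_0(1+\tau-\tau')^{1/2}$, where the absolute constant $L_0$ is so large that
\[
n_L:=\int\chi_LW\Lambda W\le-cL .
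\]
Let $\vartheta=\sup_{[\tau',\tau]}(|\log\lambda|+|\theta|)$. By a continuity argument, it suffices to prove $\vartheta\lesssim\sqrt{Le}$ under the assumption that $\vartheta$ is small.

Put $\psi_1=\chi_LW$, $\psi_2=i\chi_L\Lambda W$, $m_k=\ip{a-W,\psi_k}$ and $\gamma=a-e^{i\theta}W_\lambda$. We have
\[
e^{i\theta}W_\lambda-W=-(\log\lambda)\Lambda W+i\theta W+O(\vartheta^2W)
\]
pointwise, and $\|\psi_k\|_{6/5}\lesssim L^{3/2}$. Thus
\[
(m_1,m_2)=n_L(-\log\lambda,\theta)+O(L\vartheta^2+L^{3/2}\sqrt e).
\]
Next, $\partial_tm_k=\ip{\Delta a+f_1(a)-\PP,-i\psi_k}$, and
\[
\Delta a+f_1(a)=(\Delta+f_1'(W))\gamma+O(\vartheta W^4|\gamma|+W^3|\gamma|^2+|\gamma|^5).
\]
Each $-i\psi_k$ is $\chi_L$ times an element of $\NN$. Hence $(\Delta+f_1'(W))(-i\psi_k)$ is $O(L^{-3})$ and is supported in $L\le r\le2L$. Also $|\psi_k|\lesssim w_e$. It follows that
\[
|\partial_tm_k|\lesssim L^{-1/2}\sqrt e+\vartheta\sqrt e+e .
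\]
Integrating over a time $O(L^2)$ and dividing by $L$, we obtain
\[
\vartheta\lesssim\vartheta^2+\sqrt{Le}+L\sqrt e\,\vartheta+Le .
\]
Since $L\sqrt e\lesssim e^{1/10}$, the claim follows.

(iii) We argue as for Young's integral \cite{You}. Let $\Sigma_k$ be the left endpoint Riemann sum for the partition of $I$ into $2^k$ equal parts. By \eqref{hol},
\[
|\Sigma_0|\lesssim\sqrt e\,|I|^{1/4}\lesssim e^{11/10}|I|,\qquad|\Sigma_{k+1}-\Sigma_k|\lesssim e|I|\,(2^{-k}|I|)^{-1/2},
\]
as long as $2^{-k}|I|\ge1$. Fix a large $S$, and stop when $2^{-k}|I|\in[S,2S)$. Then
\[
\Big|\int_IF\,dH\Big|\lesssim e^{11/10}|I|+S^{-1/2}e|I|+S^{1/4}\sqrt e\int_I(\sqrt G+e)\,d\tau .
\]
By (i), the last term is $o(e|I|)$. Since $S$ is arbitrary, (iii) follows.
\end{proof}

\section{Decomposition into radiation and core}\label{S5}

In this section and the next, $u$ is bounded in $H^1$ on $[0,T)$. We put $\rho(t)=1$ if $T=\infty$, and $\rho(t)=\sqrt{T-t}$ if $T<\infty$.

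\subsection{The radiation}
We have $\partial_t(e^{-it\Delta}u)=ie^{-it\Delta}f(u)$, and $f(u)$ is bounded in $L^1\cap L^{6/5}$. If $T=\infty$, the pairing of this derivative with a Schwartz function is $O(t^{-3/2})$. If $T<\infty$, the derivative is bounded in $H^{-1}$. In both cases $e^{-it\Delta}u(t)\rightharpoonup u_+$ in $H^1$. We call $z=e^{it\Delta}u_+$ the radiation and $a=u-z$ the core. As $t\to T$,
\begin{equation}\label{split}
\|u\|^2=\|a\|^2+\|z\|^2+o(1),\qquad\|u\|_k^k=\|a\|_k^k+\|z\|_k^k+o(1)\quad(k=4,6).
\end{equation}
The second relation follows from $\|z\|_k\to0$ if $T=\infty$, and from the Brezis--Lieb lemma otherwise. Thus $E_*=\lim E(a)=E(u)-\lim E(z)$ exists. By dispersion if $T=\infty$, and by continuity of $z$ if $T<\infty$,
\begin{equation}\label{Z}
\int\big(|\nabla z|^2+r^{-2}|z|^2+|z|^4+|z|^6\big)\frac{dx}{1+r/R}\to0 .
\end{equation}
Here $t\to T$, with $R$ bounded if $T=\infty$, and with $R\to0$ if $T<\infty$.

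Suppose that $T<\infty$. Then $\|a\|_{H^{-1}}\lesssim_u T-t$, so $\|a\|_2\lesssim_u\rho$. Moreover $|\partial_t\|\chi_\ell u\|_2|\lesssim_u1/\ell$, and $\|\chi_\ell z(T)\|_2=o(\ell)$ as $\ell\to0$. Taking for $\ell$ a large multiple of $\rho(t)$, we get, for each fixed $R$,
\begin{equation}\label{mass}
\sup_{t\le t'<T}\|u(t')\|_{L^2(r<R\rho(t))}=o(\rho(t)).
\end{equation}

Now consider times at which $d(a)$ is small. Then $\lambda\lesssim\|a\|_{L^2(r<\lambda)}$, so $\lambda\lesssim_u\rho$. If $T<\infty$, then \eqref{Z} and \eqref{mass} improve this to
\begin{equation}\label{slow}
\lambda=o(\rho).
\end{equation}
The core solves the equation of Section 4 with $\PP=f_1(a)-f(u)$. By \eqref{Z}, the difference $P-\lambda|A|^2A$ tends to $0$ in $L^1_{\rm loc}$. It is bounded in $L^{6/5}+L^2$. Hence, as $t\to T$,
\begin{equation}\label{Pcub}
\int\big|P-\lambda|A|^2A\big|\,|w|\to0\qquad\text{for each }w\in L^2\cap L^6 .
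\end{equation}

\subsection{The core does not radiate}
For $x\in\R$ let $\TT v=\partial_x\big[(1-\chi(x))\,x\,v(|x|)\big]$. This operator is bounded from radial $\dot H^1(\R^3)$ to $L^2(\R)$. Let $\Pi_\kappa$ be the Fourier multiplier $1-\chi(\xi/\kappa)$ on $\R$.

\begin{lemma}\label{nonrad}
If $\limsup_{t\to T}(\|a\|+\|a\|_4)\le b$, then for $0<\kappa\le1$ and $R\ge8$
\[
\limsup_{t\to T}\ \sup_{0<\mu\le\rho(t)}\big\|\Pi_\kappa\TT[a(t)^\mu]\big\|_{L^2(R,\infty)}\le C(b,\kappa)R^{-1/3}.
\]
\end{lemma}

\begin{proof}
Take any sequence of pairs $(t,\mu)$ with $t\to T$ and $\mu\le\rho(t)$. Put $s_0=-t/\mu^2$ and $s_1=(T-t)/\mu^2$. For $s_0\le s<s_1$ let
\[
U(s)=u(t+\mu^2s)^\mu,\qquad v(s,x)=(1-\chi)\,x\,a(t+\mu^2s)^\mu .
\]
Then $iv_s+v_{xx}=Q$, where $Q$ is bounded in $L^2(-2,2)$, and $Q=x(\mu|U|^2-|U|^4)U$ for $|x|\ge2$. In the latter region, \eqref{rad} gives
\[
|Q_x|+|Q/x|\lesssim(|U|^4+\mu|U|^2)(|U|+|xU_x|),\qquad|U|^4+\mu|U|^2\lesssim_u|x|^{-4/3}.
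\]
Let $R_s=R/2+\kappa|s|$, $Q^0=\chi_{R_s/2}Q$ and $Q^1=Q-Q^0$. By Hardy's inequality,
\begin{equation}\label{Q}
R_s^{-1}\|Q^0\|_{L^1(\R)}+R_s^{4/3}\|\partial_xQ^1\|_{L^2(\R)}\le C_u .
\end{equation}
For fixed $s$, the rescaled radiation tends to $0$ in $H^1_{\rm loc}$ by \eqref{Z}. So the upper limit of the left side of \eqref{Q} along our sequence is at most $C(b)$.

Let $\psi\in C_c^\infty(R,\infty)$ with $\|\psi\|_{L^2}=1$. Split $e^{is\partial_x^2}\Pi_\kappa\psi=\psi^+(s)+\psi^-(s)$ according to the sign of the frequency. If $\pm s\ge0$, $\pm\xi\ge\kappa$, $x'\ge R$ and $|x|\le R_s$, then
\[
|x-x'-2s\xi|\ge x'/2+|s\xi| .
\]
Repeated integration by parts in $\xi$ therefore gives
\[
|\psi^\pm(s,x)|+|\partial_x\psi^\pm(s,x)|\le C_\kappa(R+|s|)^{-10}\qquad(\pm s\ge0,\ |x|\le R_s).
\]
Put $y_\pm(s)=\int v_x\overline{\psi^\pm}\,dx$. For $\pm s\ge0$, \eqref{Q} gives $|y_\pm'(s)|\le C_{u,\kappa}(R+|s|)^{-4/3}$. By dominated convergence, the upper limit of the variation of $y_\pm$ on $\pm s\ge0$ is at most $C(b,\kappa)R^{-1/3}$, uniformly in $\psi$.

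It remains to examine the endpoints. We have $y_+(s)\to0$ as $s\to s_1$, because $e^{-it\Delta}a(t)\rightharpoonup0$. When $T=\infty$, the cutoff $\chi$ is harmless here, since $\partial_x\psi^+\to0$ uniformly. At the other end $|s_0|\to\infty$, so
\[
|y_-(s_0)|\le o(1)+\|v_x(s_0)\|_{L^2(|x|>R_{s_0})}.
\]
The last norm is controlled by the $L^2(dr)$ norm of $\partial_r(ra(0))$ on $r>\kappa t/\rho(t)$, which tends to $0$. Since $y_+(0)+y_-(0)=\int\Pi_\kappa\TT[a(t)^\mu]\,\bar\psi$, the lemma follows by duality.
\end{proof}

\begin{corollary}\label{mean}
Let $J_t=[t,2t]$ if $T=\infty$, and $J_t=[t,T)$ otherwise. Then, as $t\to T$,
\[
\frac1{|J_t|}\int_{J_t}K(a(t'))\,dt'\to0 .
\]
\end{corollary}

\begin{proof}
The function $v=a(t)^{\rho(t)}$ is bounded in $L^2(\R^3)$, so $\|(1-\Pi_\kappa)\TT v\|_{L^2}\lesssim_u\kappa$. Lemma \ref{nonrad} and \eqref{rad} then give
\[
\lim_{R\to\infty}\limsup_{t\to T}\int_{r>R\rho(t)}\big(|\nabla a|^2+r^{-2}|a|^2+|a|^4+|a|^6\big)=0 .
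\]
Use the virial identity with the weight $\varphi=r^2\chi_{R\rho(t)}$. By the last display and \eqref{Z}, $K_\varphi(u)-8K(a)$ tends to $0$ uniformly on $J_t$ when first $t\to T$ and then $R\to\infty$. For fixed $R$ we have $\sup_{J_t}|V_\varphi(u)|=o(|J_t|)$. This is clear if $T=\infty$, and follows from \eqref{mass} otherwise.
\end{proof}

\section{Part II: Scattering or concentration of one bubble}\label{S6}

We now assume $E_*<m+\eps$, where $\delta_0$ is small and $\eps$ is small in terms of $\delta_0$. Neither smallness condition depends on $u$.

\subsection{No late excursions}

\begin{lemma}\label{up2}
We have $D(a(t))<\delta_0$ for all $t$ near $T$.
\end{lemma}

\begin{proof}
By Corollary \ref{mean} and Lemma \ref{var}(i), $D(a)\le\delta$ at times arbitrarily close to $T$. If the lemma fails, we find $t_1<t_0<t_2$ as in Step 3 of Proposition \ref{up}, now for $a$, with $t_1$ arbitrarily close to $T$. Choose $R=L\lambda\lesssim_u\rho(t_0)$ as there, and put $Y(t)=Y_R(u(t))-Y_R(z(t_0))$. Uniformly on $[t_1,t_2]$, as $t_1\to T$,
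\[
Y=Y_R(a)+o(1),\qquad Y'=R^{-2}V_{\phi_R}(a)+o(1),\qquad Y''=K_{\phi_R}(a)+o(1).
\]
The last two relations follow from \eqref{Z}. For the first one, note that $r^2R^{-4}\phi_R$ is bounded. If $T=\infty$, then $\|z/r\|_2\to0$. If $T<\infty$, then $z/r$ converges strongly and $a/r\rightharpoonup0$ in $L^2$, while $r^2R^{-4}\phi_R\to100$ pointwise.

Since $D(a)\ge\delta$, the factors $2$ and $\frac12$ in Lemma \ref{static} absorb these errors, and \eqref{ode} holds. By \eqref{Z}, the function $\beta$ defined with $a$ satisfies $|\partial_t\beta|\le(C+o(1))\lambda^{-2}$ on $[t_1,t_0]$. So Step 3 gives the same contradiction.
\end{proof}

\begin{lemma}\label{down}
Either $D(a(t))<-\delta$ for all $t$ near $T$, or $D(a(t))>-\delta_0$ for all $t$ near $T$.
\end{lemma}

\begin{proof}
Fix $\delta_0$, and suppose that the lemma fails for solutions $u_n$ with $\eps_n\to0$. Then there are intervals $[t_n',t_n]$ on which $D(a_n)$ passes from $-\delta_n$ to $-\delta_0$ while staying between these values. We may take them as close to $T_n$ as we wish.

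{\bf Step 1: the scale is small.} On $[t_n',t_n]$ we have $\delta_n\lesssim\|g\|\lesssim\delta_0$. Since $\eps_n=\delta_n^4$, \eqref{co} gives $\|g\|^2+\lambda\lesssim|\alpha|^2$. If the interval is late enough, \eqref{mod} and \eqref{Pcub} yield
\[
\partial_\tau\big(|\alpha_+|-|\alpha_-|\big)\ge\tfrac\nu2|\alpha|\gtrsim|p|\quad\text{a.e.}
\]
Hence $\lambda_n:=\lambda(t_n)\lesssim\lambda(t_n')\lesssim\delta_n^2\to0$.

{\bf Step 2: a weak limit.} Let $A_n(s)=e^{-i\theta(t_n)}a_n(t_n+\lambda_n^2s)^{\lambda_n}$. By \eqref{slow}, \eqref{Z}, Lemma \ref{nonrad} and Lemma \ref{up2} (applied with arbitrarily small values of $\delta_0$), we can take $t_n$ so late that the following hold for $|s|\le n$:
\begin{itemize}
\item $A_n(s)$ is defined, $\|A_n(s)\|^2\le\sigma+o_n(1)$ and $E^c(A_n(s))\le m+\eps_n$;
\item $A_n$ solves \eqref{crit} with an error which tends to $0$ in $L^\infty_sL^1_{\rm loc}$;
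\item $\|\Pi_\kappa\TT A_n(s)\|_{L^2(R,\infty)}\le C_\kappa R^{-1/3}$ for all integers $\kappa^{-1}\le n$ and $8\le R\le n$.
\end{itemize}
Here $C_\kappa$ does not depend on $n$, because the bounds for $\|a_n\|$ and $E(a_n)$ control $\|a_n\|_4$.

A subsequence converges weakly in $\dot H^1$, locally uniformly in $s$, to a weakly continuous distributional solution $U$ of \eqref{crit} on $\R$. It satisfies $\|U(s)\|^2\le\sigma$ and
\begin{equation}\label{Unr}
\|\Pi_\kappa\TT U(s)\|_{L^2(R,\infty)}\le C_\kappa R^{-1/3}.
\end{equation}
By the Brezis--Lieb lemma and Lemma \ref{var}(ii), $E^c(U(s))\le m$. Finally, $\|U(0)\|^2\le\sigma-\delta_0$ and $\|U(0)-W\|\lesssim\delta_0$. In particular $E^c(U(0))\ge m-C\delta_0^2$.

{\bf Step 3: $U$ is a strong solution.} Let $\widetilde U$ be the global solution with data $U(0)$ given by Theorem \ref{KMDM}, and let $h=U-\widetilde U$. The set where $h$ vanishes is closed. If $h(s_*)=0$, then $h(s)\rightharpoonup0$ as $s\to s_*$, and so
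\[
\|h\|^2\le\sigma+o(1),\qquad E^c(h)\le m-E^c(\widetilde U)+o(1).
\]
By Lemma \ref{var}(ii), $\|h\|\lesssim\delta_0$ near $s_*$. On a short interval around $s_*$, the endpoint Strichartz estimate gives
\[
\|h\|_{L^2L^6}\lesssim\big\||\widetilde U|^4h\big\|_{L^1L^2}+\big\||h|^5\big\|_{L^2L^{6/5}}\lesssim\big(\|\widetilde U\|_{L^8L^{12}}^4+\delta_0^4\big)\|h\|_{L^2L^6}.
\]
Thus $h=0$ near $s_*$, and $U=\widetilde U$ on $\R$.

{\bf Step 4.} By Theorem \ref{KMDM}, $U$ scatters in one time direction to a free wave $e^{is\Delta}U_\infty$, and $U_\infty\ne0$. In that direction $\TT U(s)=e^{is\partial_x^2}y+o_{L^2}(1)$, where $y=\partial_x(xU_\infty)$ is even and nonzero. So the left side of \eqref{Unr} tends to $\|\Pi_\kappa y\|_{L^2}/\sqrt2$. Letting $R\to\infty$ and then $\kappa\to0$ gives $y=0$, a contradiction.
\end{proof}

\subsection{Rigidity of the core}

\begin{proof}[Proof of Theorem \ref{T2}]
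Suppose first that $D(a)<-\delta$ near $T$. Then Lemma \ref{var}(ii), (iii) and Corollary \ref{mean} give $E_*=0$ and $\|a\|\to0$. By Lemma \ref{lwp}, $T=\infty$ and $u$ scatters.

Otherwise $|D(a)|<\delta_0$ near $T$, by Lemmas \ref{up2} and \ref{down}, and we can decompose $a$ as in \eqref{dec}. Since $\lambda\lesssim_u\rho$, we have $\tau\to\infty$ as $t\to T$. Put
\[
e=E_*-m,\qquad\Gamma=\limsup_{t\to T}(\|g\|^2+\lambda)\lesssim\delta_0^2 .
\]
The functions $\alpha_\pm$ are bounded on a half-line, so \eqref{mod} and \eqref{Pcub} give $\limsup|\alpha|\lesssim\Gamma$. By \eqref{co}, $c\Gamma\le e+C\Gamma^2$. Hence $e\ge0$ and $\Gamma\lesssim e$. If $e=0$, this and \eqref{slow} prove \eqref{res}.

It remains to exclude $0<e<\eps$. For $t$ near $T$ we have $\|g\|^2+\lambda+|\alpha|\lesssim e$. Also
\[
\int|A|^3w_e\lesssim1+\|g\|^3\|w_e\|_2\lesssim1 .
\]
So by \eqref{Pcub}, \eqref{H} holds with an absolute constant, and $|p|\lesssim\sqrt G+e$. Let $\mathcal O$ denote any term which is $O(\sqrt{eG}+e^{3/2})$ for $t$ near $T$. As $e$ is fixed, this includes all terms which tend to $0$ as $t\to T$.

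Pair the imaginary part of \eqref{geq} with $W^3$. We have $L_+W^3=\frac12L_+W=-2W^5$, $\ip{W,W^3}=4\sigma$ and $\ip{P,W^3}=\sigma\lambda+\mathcal O$. Thus the function $\Theta=2\ip{g_2,W^3}+8\sigma\theta$ satisfies
\[
\Theta_\tau=4\ip{g,W^5}-2\sigma\lambda+\mathcal O .
\]
In particular $|\Theta_\tau|\lesssim\sqrt G+e$. By the second identity in \eqref{Kid},
\[
K(a)=2e+\tfrac14\|a\|_4^4-4\ip{g,W^5}+\mathcal O .
\]
Since $B(g,g)\ge-5G$, \eqref{exp} gives $\frac14\|a\|_4^4\le e+\mathcal O$ and $2\sigma\lambda\le\frac12\|a\|_4^4+\mathcal O$. Adding the last two displays, we obtain
\begin{equation}\label{key}
K(a)+\Theta_\tau\ \ge\ 2e-\tfrac14\|a\|_4^4+\mathcal O\ \ge\ e+\mathcal O .
\end{equation}

Let $I$ be a late block, let $\lambda_I$ be the value of $\lambda$ at its left endpoint, and let $F=\lambda^2/\lambda_I^2$. By Proposition \ref{avg}(ii), $F=1+O(e^{3/10})$, and both $F$ and $\Theta$ satisfy \eqref{hol}. By parts (i) and (iii), $\int_IF\mathcal O\,d\tau$ and $\int_IF\,d\Theta$ are $o(e|I|)$ as $e\to0$. Multiply \eqref{key} by $\lambda^2$ and integrate. If $\eps$ is below an absolute constant, we get
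\[
\int_IK(a)\,\lambda^2d\tau\ge\frac e2\int_I\lambda^2d\tau .
\]
The $\tau$-length of $J_t$ is infinite if $T<\infty$, and tends to infinity with $t$ if $T=\infty$. So for $t$ near $T$ it can be partitioned into blocks. As $dt=\lambda^2d\tau$, it follows that $\int_{J_t}K(a)\,dt'\ge\frac e2|J_t|$. This contradicts Corollary \ref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a small $\delta_0$, and take $\eps_0=\eps$ so small that all the preceding results apply. The first alternative of Proposition \ref{up} gives (b), by Lemma \ref{var}(i).

In the second alternative $u$ is bounded in $H^1$, and $\|z\|^2\le\sigma+\delta_0$ by \eqref{split}. Hence $E(z)\ge0$ and $E_*\le E(u)<m+\eps_0$. Theorem \ref{T2} gives (a) or \eqref{res}. In the latter case $K(a)\to0$ by \eqref{exp} and \eqref{Kid}. Also $\|z\|^2\le\delta_0$, so $K(z)\ge0$. Now \eqref{split} gives (c).

The three cases exclude each other. For (a) and (c) this is because $\|u\|_6\to0$ in (a), but not in (c).
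\end{proof}

\section{Part III: Concentration in infinite time}\label{S7}

We now prove Theorem \ref{T3}. Constants may depend on $u_+$. Let $z=e^{it\Delta}u_+$ and
\[
z_0(t)=z(t,0)=(4\pi it)^{-3/2}\int e^{i|y|^2/4t}u_+(y)\,dy,\qquad q_0=\frac{6\pi}\sigma z_0 .
\]
For large $t$ we have $|q_0|\sim t^{-3/2}$ and $|\partial_t^kq_0|\lesssim t^{-3/2-k}$. For $\psi\in\{z,iz,z_t\}$,
\begin{equation}\label{disp}
\|\psi\|_\infty+\|\nabla\psi\|_\infty\lesssim t^{-3/2},\qquad\|\psi\|_6\lesssim t^{-1}.
\end{equation}
We parametrize the ground states by $q=\sqrt{3\lambda}\,e^{i\theta}\in\C\setminus\{0\}$:
\begin{equation}\label{Wq}
\WW_q=e^{i\theta}W_\lambda=\frac q{\sqrt{r^2+|q|^4/3}},\qquad\frac14\|\WW_q\|_4^4=\frac\sigma3|q|^2,\qquad\int f_1(\WW_q)=4\pi q .
\end{equation}
Note that $q_0=(1+o(1))\sqrt{3\lambda_0}\,e^{i\theta_0}$. By scaling,
\begin{equation}\label{norms}
\|\WW_q\|_{18/5}^3\sim\lambda,\qquad\|\WW_q\|_{24/5}^4\sim\lambda^{1/2},\qquad\int r|\WW_q|^5\sim\lambda^{3/2}.
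\end{equation}

\subsection{Uniform backward estimates}
For large $n$ and $\beta\in[-1,1]$, we solve \eqref{NLS} backward from $u(n)=z(n)+a(n)$. Here $a(n)$ has the form \eqref{dec} with
\[
q=q_0(n),\qquad g=(\chi_L-1)W+\zeta,\qquad L=\sqrt n/\lambda .
\]
The four functionals defining $\HH$ are linearly independent. So we can choose $\zeta$, in a fixed four-dimensional subspace of $C_c^\infty$, such that $g\perp\NN$, $\alpha_+=0$ and $\alpha_-=\beta n^{-2}$. Then $\zeta=O(n^{-2})$ and
\begin{equation}\label{data}
\|g(n)\|^2\lesssim n^{-7/2},\qquad\|a(n)\|_2^2\lesssim n^{-5/2}.
\end{equation}
Decompose $a=u-z$ as in \eqref{dec}, and write $a=\WW_q+\gamma$. Let $t_0$ be large. Let $t_*\in[t_0,n]$ be minimal such that $u$ exists on $(t_*,n]$ and satisfies there
\begin{equation}\label{boot}
|q-q_0|\le\tfrac12|q_0|,\qquad\|g\|\le t^{-3/2},\qquad\|a\|_2\le t^{-1},\qquad|\alpha_\pm|\le t^{-2}.
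\end{equation}
Under \eqref{boot}, $u(t)=\WW_q+\gamma+z$ is bounded in $H^1$, and its free evolution is small in $L^{10}$ on $[t-c\lambda^2,t+c\lambda^2]$. By Lemma \ref{lwp}, $u$ extends beyond $t_*$, and its Strichartz norms on $[t_*,\min(t,n)]$ are bounded in terms of $t$. Below, $o(\cdot)$ refers to $t\to\infty$ and is uniform in $n$ and $\beta$.

Let $e=t^{-3}\sim\lambda$. We have $\PP=f_1(a)-f(a+z)$ and $\|z^\lambda\|_\infty\lesssim e$, so
\[
|P|\lesssim e\,(|A|^3+|A|^4+|z^\lambda|^3).
\]
By H\"older's inequality, \eqref{disp} and \eqref{boot}, it follows that $\int|P|w_e\lesssim e$. Thus \eqref{H} holds, with this fixed $e$, at all times in $[t,\min(2t,n)]$.

The next lemma says that the bubble sits at $q_0$ on average.

\begin{lemma}\label{force}
If $t_*\le t\le t'\le\min(2t,n)$, then $\int_t^{t'}(q-q_0)\,ds=o(t^{-1/2})$.
\end{lemma}

\begin{proof}
We may assume that $[t,t']$ is a union of blocks, since otherwise its length is $O(e^{6/5})$. Fix $R\ge1$ and $c\in\{1,i\}$. Let $\varphi=\partial_s\WW_{q+sc}|_{s=0}$, and write $\WW=\WW_q$. Then $(\Delta+f_1'(\WW))\varphi=0$, and \eqref{Wq} gives
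\[
|\varphi|+r|\nabla\varphi|\lesssim\frac{|\WW|}{|q|},\qquad|\varphi_t|\lesssim|q_t|\,|\WW|^3,\qquad|q_t|\lesssim\frac{|q|\,|p|}{\lambda^2}.
\]
The quantity $\ell=\ip{ia,\chi_R\varphi}$ is $O_R(\sqrt e)$, and
\[
\ell_t=\ip{\PP,\chi_R\varphi}-\ip{\Delta a+f_1(a),\chi_R\varphi}+\ip{i\gamma,\chi_R\varphi_t}+\ip{i\WW,\chi_R\varphi_t}=:I_1-I_2+I_3+I_4 .
\]

Let $v=|\gamma|+|z|$, so that $\|v\|_{L^6(r<2R)}\lesssim_R\sqrt e$. We have
\[
\big|\PP-|\WW|^2\WW+f_1'(\WW)z_0\big|\lesssim|\WW|^2v+v^3+\sqrt e\,\big(r|\WW|^4+|\WW|^3v+v^4\big).
\]
By \eqref{norms} and \eqref{Wq},
\[
I_1=\partial_s\Big[\tfrac14\|\WW_{q+sc}\|_4^4-\ip{f_1(\WW_{q+sc}),z_0}\Big]_{s=0}+O_R(e)=\frac{2\sigma}3\Re\big(\bar c\,(q-q_0)\big)+O_R(e).
\]

The part of $I_2$ which is linear in $\gamma$ is $\ip{\gamma,[\Delta,\chi_R]\varphi}$. Hence
\[
|I_2|\lesssim R^{-1/2}\sqrt e+e^{-1/2}(G+\|g\|^5).
\]
By \eqref{norms} and \eqref{mod}, $|I_3|\lesssim\|g\|\,|q_t|\,\lambda\lesssim|p|\lesssim\sqrt G+e$. By Proposition \ref{avg}(i), (ii), the mean of $|I_2|+|I_3|$ over $[t,t']$ is at most $CR^{-1/2}\sqrt e+o(\sqrt e)$.

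Removing the cutoff in $I_4$ costs $O(|q_t||q|^4)=O(e)$. By scaling, $\ip{i\WW,\varphi_t}=\Omega(q)\cdot q_t$, where $\Omega:\R^2\setminus\{0\}\to\R^2$ is smooth and homogeneous of degree two. On a block $I$ with initial value $q_I$, apply Proposition \ref{avg}(iii) to the components of $F=\Omega(q)/|q_I|^2$ and $H=q/|q_I|$. This gives
\[
\int_I\Omega(q)\cdot dq=o(e^{5/2}|I|).
\]
The $t$-length of the block is comparable to $e^2|I|$. So the mean of $I_4$ is $o(\sqrt e)$.

Integrating the identity for $\ell_t$ with $c=1$ and $c=i$, we get
\[
\Big|\int_t^{t'}(q-q_0)\,ds\Big|\le\big(CR^{-1/2}+o_R(1)\big)\,t\sqrt e .
\]
Since $R$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{improve}
On $[t_*,n]$ we have
\[
\|a\|_2=o(t^{-1}),\qquad\|g\|+|q-q_0|=o(t^{-3/2}),\qquad|\alpha_+|\lesssim t^{-3}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{force} and integration by parts on dyadic intervals,
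\begin{equation}\label{osc}
\int_t^n(q-q_0)\,\overline{\partial_s^kz_0}\,ds=o(t^{-2-k}),\qquad k=0,1 .
\end{equation}
For $r\ge1$ we have $|a|\lesssim t^{-3/2}$, by \eqref{rad}. Treating $r\le1$ and $r\ge1$ separately, we get $\|\gamma\|_4^4\lesssim t^{-5}$. Hence
\[
\tfrac14\|a\|_4^4=\tfrac\sigma3|q|^2+o(t^{-3}),\qquad\|a\|_3^3\le\|a\|_2\|a\|_4^2\lesssim t^{-3/2}\|a\|_2 .
\]
Let $\psi\in\{z,iz,z_t\}$. By \eqref{disp}--\eqref{norms},
\begin{equation}\label{pair0}
\ip{f_1(a),\psi}=4\pi\Re\big(q\overline{\psi(0)}\big)+O(t^{-9/2}).
\end{equation}
Since $|f(u)-f(z)-f_1(a)|\lesssim|a|^4|z|+|a|^3+|a||z|^2$, it follows that
\begin{equation}\label{pair}
\ip{f(u)-f(z),\psi}=4\pi\Re\big(q\overline{\psi(0)}\big)+O\big(t^{-9/2}+t^{-3}\|a\|_2\big).
\end{equation}

{\bf Mass.} As $q_0\bar z_0$ is real,
\[
\tfrac12\partial_t\|a\|_2^2=\ip{f(u)-f(z),iz}=4\pi\Re\big((q-q_0)\overline{iz_0}\big)+O(t^{-4}).
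\]
So \eqref{data} and \eqref{osc} give $\|a\|_2=o(t^{-1})$.

{\bf Energy.} Define
\[
\mathcal G=E(u)-E(z)-\ip{\nabla a,\nabla z}-m+\tfrac\sigma3|q_0|^2 .
\]
We have $\partial_tE(z)=-\ip{f(z),z_t}$ and $\partial_t\ip{\nabla a,\nabla z}=\ip{f(u),z_t}$. By conservation of $E(u)$, \eqref{pair} and the mass bound just proved,
\[
\partial_t\mathcal G=-4\pi\Re\big((q-q_0)\overline{\partial_tz_0}\big)+o(t^{-4}).
\]
Expanding the potential energy gives
\[
\mathcal G=E(a)-m-\ip{f_1(a),z}+\tfrac\sigma3|q_0|^2+O\Big(\int|a|^4|z|^2+|a|^3|z|+|a||z|^3\Big),
\]
and the last term is $O(t^{-4})$. Hence, by \eqref{exp} and \eqref{pair0},
\[
\mathcal G=\tfrac12B(g,g)+\tfrac\sigma3|q-q_0|^2+o(t^{-3}).
\]
By \eqref{data}, $\mathcal G(n)=o(n^{-3})$. So \eqref{osc} gives $\mathcal G=o(t^{-3})$. Since $|\alpha|^2\lesssim t^{-4}$, Lemma \ref{coer} yields the second claim.

Finally, $\partial_\tau\alpha_+=\nu\alpha_++O(t^{-3})$ by \eqref{mod}, and $\alpha_+(n)=0$. Integrating backward gives $|\alpha_+|\lesssim t^{-3}$.
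\end{proof}

\subsection{End of the construction}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $t_0$ large, and let $n>t_0$. Suppose that $t_*>t_0$ for every $\beta\in[-1,1]$. By Lemma \ref{improve}, $|\alpha_-(t_*)|=t_*^{-2}$. At any time in $[t_*,n]$ at which $|\alpha_-|=t^{-2}$, \eqref{mod} gives
\[
\partial_t(t^4\alpha_-^2)=\frac4t-\frac{2\nu+O(1/t)}{\lambda^2}<0 .
\]
Hence $t_*$ depends continuously on $\beta$, and $t_*=n$ for $\beta=\pm1$. Then $\beta\mapsto t_*^2\alpha_-(t_*)$ is a continuous map of $[-1,1]$ onto $\{-1,1\}$, which is impossible.

So for each $n$ there is a solution $u_n$ satisfying \eqref{boot} on $[t_0,n]$. By Lemma \ref{improve},
\[
\|u_n(t)-z(t)-\WW_{q_0(t)}\|+\|u_n(t)-z(t)\|_2=o(1)
\]
as $t\to\infty$, uniformly in $n\ge t$. A subsequence converges weakly in $H^1$, locally uniformly in $t$, to a distributional solution $u$ on $[t_0,\infty)$. The limit inherits the local Strichartz bounds, so it is a strong solution. It also inherits the last estimate, which is the asserted convergence.

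Letting $t\to\infty$ in $M(u(t))$ and $E(u(t))$ gives the stated values, because $\|a\|_2$, $\|a\|_4$, $\|z\|_4$, $\|z\|_6$ and $\ip{a,\Delta z}$ all tend to $0$.
\end{proof}

\end{document}
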